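\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=400pt,textheight=630pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bA{{\mathbb A}}
\newcommand\cO{{\mathcal O}}
\newcommand\cD{{\mathcal D}}
\newcommand\bc{{\mathbf c}}
\newcommand\HT{{\mathcal{HT}}}
\newcommand\Tc[1]{\mathcal T^{\textup{can}}_{#1}}
\newcommand\Th[1]{\mathcal T^{\textup{can}}_{#1,\textup{hq}}}
\newcommand\Tl[1]{\mathcal T^{\textup{loc}}_{#1}}

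\begin{document}
\title[Accumulation points of canonical thresholds]{Accumulation points of canonical thresholds on hyperquotient singularities of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study canonical thresholds on $n$-dimensional terminal singularities that are finite quotients of complete intersections, with no bound on the index. These thresholds satisfy the ascending chain condition, and taking accumulation points $n-2$ times leaves exactly $0$ and the numbers $1/k$ with $k\ge2$. The case $n=3$ is the theorem of Chen and of Han, Liu and Luo. We deduce this from a statement on local thresholds: their accumulation points in dimension $n$ are exactly the local thresholds in dimension $n-1$ other than $1$.
\end{abstract}
\maketitle

\section{introduction}

The ground field is $\bC$. For $T\subset\bR$, let $\Acc(T)$ be its set of accumulation points, and let $\Acc^j$ be the $j$-th iterate of $\Acc$.

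Log canonical thresholds in a fixed dimension satisfy the ascending chain condition (ACC), and they accumulate at the thresholds of one dimension less, other than $1$. The accumulation points were found by McKernan and Prokhorov for 3-folds \cite{MP}. The smooth case is due to de Fernex, Ein, Koll\'ar and Musta\c t\u a \cite{dFM,Kol08,dFEM}, and the general case to Hacon, McKernan and Xu \cite{HMX}.

Much less is known about canonical thresholds. If $X$ is canonical and $S\neq0$ is an effective integral $\bQ$-Cartier divisor, put
$$\ct(X,S):=\sup\{c\ge0\mid (X,cS)\text{ is canonical}\},\qquad \Tc n:=\{\ct(X,S)\mid\dim X=n\}.$$
Prokhorov \cite{Prok} showed that $\Tc3$ misses $(\frac56,1)$. Stepanov \cite{Ste} proved the ACC for smooth 3-folds, and J.-J. Chen \cite{3ct} for all 3-folds. Chen \cite{Chen} and, independently, Han, Liu and Luo \cite{HLL} then proved
$$\Acc(\Tc3)=\{0\}\cup\{1/k\}_{k\ge2}.$$
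Later Chen, Chen and Wu \cite{CCW} obtained $\Tc3=\{0,\frac45\}\cup\HT_2$, where $\HT_d$ is the set of log canonical thresholds of hypersurface germs in $\bC^d$. These results on accumulation points rest on the classification of 3-fold divisorial contractions, which has no counterpart in higher dimension.

We say that $X$ has \emph{hyperquotient singularities} if it is \'etale locally of the form $\tilde X/G$, where $\tilde X$ is a normal local complete intersection and the finite group $G$ acts freely in codimension one. Define
$$\Th n:=\{\ct(X,S)\mid \dim X=n,\ X\text{ has terminal hyperquotient singularities}\}.$$
Every terminal 3-fold has hyperquotient singularities \cite{Reid}. Passing to terminalizations therefore gives $\Tc3=\Th3\cup\{0\}$. Our main result extends the theorem of \cite{Chen,HLL} to all dimensions.

\begin{thm}\label{main}
Let $n\ge3$. The set $\Th n$ satisfies the ACC, its accumulation points are rational, and
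$$\Acc^{n-2}(\Th n)=\{0\}\cup\{1/k\}_{k\ge2}.$$
\end{thm}

For the induction on $n$ we enlarge the set. Let $G\subset(\bC^*)^N$ be a finite group, and let $f_0,\dots,f_p$ be nonzero semi-invariant polynomials vanishing at the origin $o$. Define $\Delta_c$ on $\bC^N/G$ by requiring that $K_{\bC^N/G}+\Delta_c$ pull back to
$$K_{\bC^N}+c\,(f_0=0)+(f_1=0)+\dots+(f_p=0).$$
Write $\mld_o$ for the minimal log discrepancy at $o$. Let $\Tl n$ consist of $0$ and the numbers
$$\sup\{c\ge0\mid\mld_o(\bC^N/G,\Delta_c)\ge1\}\qquad\text{with } N-p\le n,$$
where $\sup\emptyset=0$. If $\tilde X=(f_1=\dots=f_p=0)$ is a klt complete intersection and the action on it is free in codimension one, this number is the local canonical threshold at $o\in\tilde X/G$ in the sense of \cite{HLL} (Lemma \ref{adj}). For this set the accumulation points can be determined at every step.

\begin{thm}\label{local}
For $n\ge2$, the set $\Tl n$ is a closed subset of $\bR$ contained in $\bQ\cap[0,1]$, it satisfies the ACC, and
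$$\Acc(\Tl n)=\Tl{n-1}\setminus\{1\}.$$
Moreover, $\Tl1=\{0\}$ and $\Tl2=\{0\}\cup\{1/k\}_{k\ge1}$.
\end{thm}

We show that $\Th n\subset\Tl n$, so every accumulation point of $\Th n$ comes from dimension $n-1$. In the other direction, every 3-fold threshold below $1$ is an accumulation point of 4-fold thresholds. This includes the exceptional value $\frac45$, which we reach with singularities of unbounded index.

\begin{thm}\label{lower}
For $n\ge4$ we have $\Tc3\setminus\{1\}\subset\Acc^{n-3}(\Th n)\subset\Tl3\setminus\{1\}$.
\end{thm}

The full analogue of \cite{HMX} would be the ACC for $\Tc n$ together with $\Acc(\Tc n)=\Tc{n-1}\setminus\{1\}$. We neither prove nor disprove this for $n\ge4$. Our method needs the hyperquotient hypothesis, and it gives the exact formula only for the local thresholds. If $\Tl3=\Tc3$, which we do not know, then Theorem \ref{lower} gives $\Acc(\Th4)=\Tc3\setminus\{1\}$.

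The proofs use no classification of contractions. We compute discrepancies by twisted arcs, following Denef and Loeser \cite{DL}, Ein, Musta\c t\u a and Yasuda \cite{EMY}, and Nakamura and Shibata \cite{NS1,NS3}. We take limits of the equations as in \cite{dFM}, and limits of the finite groups as in the toric case \cite{Law,Bor,Amb}. At an accumulation point, the limit has a torus action or a large log canonical centre, and either one lowers the dimension.

Passing to the limit requires a version over $\bC[[t]]$ of the boundedness conjectured by Musta\c t\u a and Nakamura \cite{MN}; see \cite{Ksm} for smooth 3-folds. We prove it in Section \ref{secbdd}, where the use of toroidal morphisms to control arcs in families follows Denef \cite{Den}.

\section{Proof of Theorem \ref{local}}

Put $\cO=\bC[[t]]$, and let $|w|$ be the sum of the entries of a vector $w$. A \emph{cylinder} in $\cO^N$ is the preimage of a constructible subset of some $(\cO/t^L)^N$, and its codimension is computed there. Each algebraically closed extension of $\bC$ used below has the cardinality of $\bC$, so we may identify it with $\bC$ as an abstract field.

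A \emph{datum} $\cD=(\Lambda;f_0,\dots,f_p)$ consists of a closed subgroup $\Lambda\subset\bR^N$ containing $\bZ^N$ and series $f_j\in\bC[[z_1,\dots,z_N]]$ without constant term, such that
$$\langle w,\nu-\nu'\rangle\in\bZ\qquad\text{whenever } w\in\Lambda\text{ and }z^\nu,z^{\nu'}\in f_j.$$
Its \emph{dimension} is $N-p$. The group $\Lambda$ is dual to a subgroup of $\bZ^N$. Hence its rational points are dense, and its identity component $U$ is a rational subspace that is open in $\Lambda$.

For $w\in\Lambda$ with positive entries and $m\in\bR^{p+1}$, consider the closed cylinder
$$Z(w,m)=\{\zeta\in\cO^N\mid \ord_t f_j(t^{w_1}\zeta_1,\dots,t^{w_N}\zeta_N)\ge m_j\text{ for all }j\}.$$
For $c>0$ set
\begin{gather*}
a_c(w,m)=|w|+\codim Z(w,m)-cm_0-m_1-\dots-m_p,\\
\mu_c(\cD)=\inf_{w,m}a_c(w,m),\qquad \ct(\cD)=\sup\{c>0\mid\mu_c(\cD)\ge1\}.
\end{gather*}
Then $\mu_c(\cD)\ge1$ if and only if $c\le\ct(\cD)$, and in that case no $f_j$ is zero.

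Fix a monomial $z^{\nu_j}\in f_j$, taking $\nu_j=0$ if $f_j=0$. In the infimum we may assume $w\in(0,1]^N$. If no $f_j$ is zero, we may also round $m$ up so that $m_j>0$ and $m_j-\langle w,\nu_j\rangle\in\bZ$. We then call $(w,m)$ \emph{normalized}. Put
$$\xi(f)=(\langle\xi,\nu_j\rangle)_j,\qquad \ell_c(\xi)=|\xi|-c\langle\xi,\nu_0\rangle-\textstyle\sum_{j\ge1}\langle\xi,\nu_j\rangle.$$
Each $f_j$ is homogeneous for every $\xi\in U$. So for $\xi\in U$,
\begin{equation}\label{slide}
Z(w+\xi,m+\xi(f))=Z(w,m),\qquad a_c(w+\xi,m+\xi(f))=a_c(w,m)+\ell_c(\xi).
\end{equation}

After two lemmas, Theorem \ref{local} will be deduced from Propositions \ref{limit}, \ref{acc}, \ref{converse} and \ref{base}.

\begin{lem}\label{basic}
\begin{enumerate}
\item Raising one $m_j$ by $1$ raises $\codim Z(w,m)$ by at most $1$. In particular $\ct(\cD)\le1$.
\item Let $\xi\in\bZ^N$ and $d_j\in\bZ$. Suppose that $\langle\xi,\nu\rangle\ge d_j$ for all $z^\nu\in f_j$ with $\langle w,\nu\rangle<m_j$. Then deleting from each $f_j$ the monomials with $\langle\xi,\nu\rangle>d_j$ does not raise $\codim Z(w,m)$.
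\item If $\cD$ has dimension $n$ and $\ct(\cD)>0$, then some datum with $p\le n-2$ has the same dimension and threshold. Its group is discrete if $\Lambda$ is.
\end{enumerate}
\end{lem}
\begin{proof}
The action $\zeta_l(t)\mapsto e^{\sigma w_l}\zeta_l(e^\sigma t)$ of $\sigma\in\bC$ preserves every component of $Z(w,m)$, so every component contains $0$. Raising $m_j$ by $1$ adds at most one equation, and it vanishes at $0$. This gives (1).

For (2), discard the monomials with $\langle w,\nu\rangle\ge m_j$ and consider the family $\lambda^{-d_j}f_j(\lambda^\xi z)$, $\lambda\in\bC$. The loci for $\lambda\ne0$ are isomorphic. Now use upper semicontinuity of the fibre dimension along the zero section.

For (3), suppose that one of $f_1,\dots,f_p$ has a linear term, say $z_N\in f_p$. For $w\in(0,1]^N$, the coordinate change $z_N\mapsto f_p$ induces an automorphism of each $(\cO/t^L)^N$. So we may assume $f_p=z_N$. By (1), we may take $m_p$ larger than $w_N$ and all the other $m_j$ when computing $\mu_c$. Hence $\mu_c$ is unchanged if we set $z_N=0$, drop $f_p$, and project $\Lambda$ to $\bR^{N-1}$.

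After repeating this, $f_1,\dots,f_p$ have no linear terms. Then $w=(1,\dots,1)$ and $m=(1,2,\dots,2)$ give $N-2p-\ct(\cD)\ge1$, so $p\le n-2$.
\end{proof}

We use the change of variables theorem in the following form \cite{DL}, \cite[Chapter 5]{CLNS}.

\smallskip\noindent(CV) \emph{Let $\mathcal Y$ be a smooth separated $\cO$-scheme of finite type, and let $\mathcal Y\to\bA^e_\cO$ be a morphism that is an open immersion on generic fibres. Suppose that its Jacobian determinant is $t^J$ times a unit. Then the $\cO$-points through any given component of the closed fibre map onto an irreducible cylinder of codimension $J$.}
\smallskip

Let $\sum E_l$ be a simple normal crossing divisor on a smooth variety $Y$, with local equations $x_l$. For a vector $\beta$ of nonnegative integers, let $Y_\beta$ be the $\cO$-scheme obtained from $Y\times\Spec\cO$ by adjoining units $\eta_l$ with $x_l=t^{\beta_l}\eta_l$. It is smooth over $\cO$, and $\Omega_{Y_\beta/\cO}$ is the pullback of $\Omega_Y(\log\sum E_l)$. Its $\cO$-points are the arcs with contact order $\beta_l$ along each $E_l$.

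The next lemma is the formula of \cite{EMY,NS1,NS3}. We include a proof because reflections and power series are allowed here.

\begin{lem}\label{dict}
Suppose that $\Lambda$ is discrete and no $f_j$ is zero, and put $G=\Lambda/\bZ^N$. Then $\mu_c(\cD)=\mld_o(\bC^N/G,\Delta_c)$, where a negative value is read as $-\infty$. Thus the positive elements of $\Tl n$ are the positive thresholds of data of dimension at most $n$ with $\Lambda$ discrete and all $f_j$ polynomials.
\end{lem}
\begin{proof}
Let $v$ run over the valuations $q\ord_E$, with $q\in\bZ_{>0}$ and $E$ a divisor over $o\in\bC^N/G$. Let $A(v)$ be the log discrepancy of an extension of $v$ to $\bC^N$. It suffices to show that for every $m$,
$$\min_w\,(|w|+\codim Z(w,m))=\min\{A(v)\mid v(f_j)\ge m_j\text{ for all }j\}.$$
Neither side changes when the $f_j$ are truncated in high degree, so assume that they are polynomials.

Take a log resolution $Y\to\bC^N/G$ of the maximal ideal and of the image of $(\prod z_l\prod f_j=0)$. Let $\beta$ be the contact vector of an arc centred at $o$, let $v_\beta$ be the corresponding monomial valuation, and put $w=(v_\beta(z_l))_l\in\Lambda$. The functions $\zeta_l=t^{-w_l}z_l$ are units on an \'etale $G$-cover of $Y_\beta$. They define a morphism as in (CV) with $J=A(v_\beta)-|w|$. We obtain cylinders of codimension $A(v_\beta)-|w|$ on which $f_j$ has order $v_\beta(f_j)$.

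Any given $v$ equals $v_\beta$ for a suitable $Y$, which proves $\le$. Conversely, consider the generic point of a component of $Z(w,m)$. After the orders of the $\zeta_l$ are absorbed into $w$, it lies in one of these cylinders. This proves $\ge$.
\end{proof}

For a tuple $F=(F_j)$ of polynomials in $N$ variables over $\cO$, write
$$Z(F,m)=\{\zeta\in\cO^N\mid\ord_tF_j(\zeta)\ge m_j\text{ for all }j\}.$$
The empty set has codimension $\infty$. The following is proved in Section \ref{secbdd}.

\begin{prop}\label{bdd}
Fix $N$, a vector $\bc\in\bR_{>0}^{p+1}$ and $b_0\in\bR$. There is a constant $K$ with the following property, for every $F$ and every $b\ge b_0$. If $\codim Z(F,m)-\bc\cdot m<b$ for some $m\in\bZ_{\ge0}^{p+1}$, then the same holds for some such $m$ with $|m|\le K$.
\end{prop}

Fix a nonprincipal ultrafilter on the positive integers. In this section, limits in $i$ and the words ``almost all $i$'' refer to it. Let $\cD_i=(\Lambda_i;f_{i0},\dots,f_{ip})$ be data with the same $N$ and $p$. Let $M$ be the group of those $\nu\in\bZ^N$ with $\langle\Lambda_i,\nu\rangle\subset\bZ$ for almost all $i$, and put $\Lambda=\{w\mid\langle w,M\rangle\subset\bZ\}$. Let $f_j$ be the series over the ultrapower of $\bC$ defined by $(f_{ij})_i$ coefficientwise. We call the datum $\cD=(\Lambda;f_0,\dots,f_p)$ the \emph{limit} of the $\cD_i$.

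\begin{prop}\label{limit}
Let $\cD$ be the limit of the $\cD_i$, and let $c>0$.
\begin{enumerate}
\item Given $(w,m)$ for $\cD$, there are $\xi_i\in U$ tending to $0$ such that, for almost all $i$, we have $w+\xi_i\in\Lambda_i$ and
$$a_c^{\cD_i}(w+\xi_i,m+\xi_i(f))=a^{\cD}_c(w,m)+\ell_c(\xi_i).$$
\item $\mu_c(\cD)\ge1$ if and only if $\mu_c(\cD_i)\ge1$ for almost all $i$.
\item $\ct(\cD)=\lim\ct(\cD_i)$, and $\ct(\cD)\le\ct(\cD_i)$ for almost all $i$.
\end{enumerate}
\end{prop}
\begin{proof}
As $M$ is finitely generated, $\Lambda_i\subset\Lambda$ for almost all $i$. The limits of sequences $w_i\in\Lambda_i$ form a closed subgroup $\Lambda'\subset\Lambda$. Every nonzero subgroup of $\bR/\bZ$ meets $[\frac13,\frac23]$, so no $\nu\notin M$ is integral on $\Lambda'$. By duality, $\Lambda'=\Lambda$.

(1) Choose $w+\xi_i\in\Lambda_i$ with $\xi_i\to0$. Then $\xi_i\in U$ for almost all $i$. Only monomials of bounded degree enter the equations of the locus for $\cD_i$. For almost all $i$ they belong to the $f_j$, so these equations differ from those of $Z(w,m)$ only in their coefficients. Dimension is a constructible function of the coefficients, defined over $\bQ$. So the two loci have the same codimension for almost all $i$.

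(2) The ``if'' part follows from (1). For the converse, suppose that $\mu_c(\cD)\ge1$ and that $\mu_c(\cD_i)<1$ for almost all $i$. Choose $w_i\in(0,1]^N$ and $m_i$ with $a_c^{\cD_i}(w_i,m_i)<1$.

Write $f_{ij}(t^{w_i}\zeta)=t^{e_{ij}}F_{ij}(\zeta)$ with $0\le e_{ij}<1$ and $F_{ij}$ a series over $\cO$. Modulo any power of $t$, $F_{ij}$ is a polynomial. By Proposition \ref{bdd} with $b_0=1-N$, we may take the $m_i$ bounded. So we may assume $m_{ij}=\langle w_i,\nu_j\rangle+k_j$, with integers $k_j$ independent of $i$.

Let $\bar w=\lim w_i$ and $I=\{l\mid\bar w_l=0\}$. For almost all $i$, the vector $w_i-\bar w$ lies in $U$ and is positive on $I$. Since $U$ is rational, it contains an integral vector $\xi$ that is positive on $I$.

The monomials $z^\nu\in f_{ij}$ with $\langle w_i,\nu\rangle<m_{ij}$ have bounded exponents outside $I$. Those that also satisfy $\langle\xi,\nu-\nu_j\rangle\le0$ therefore lie in a finite set independent of $i$. For almost all $i$, they are then exactly the monomials of $f_j$ with $\langle\bar w,\nu-\nu_j\rangle<k_j$, and they satisfy $\langle\xi,\nu-\nu_j\rangle=0$.

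By Lemma \ref{basic}(2), deleting all other monomials does not raise the codimension. What remains is the system
$$\sum_\nu a_{ij\nu}\,t^{\langle\bar w,\nu-\nu_j\rangle}\zeta^\nu\in t^{k_j}\cO\qquad(0\le j\le p),$$
in which only the coefficients $a_{ij\nu}$ depend on $i$. Its ultraproduct defines the locus $Z(w_i,m_i)$ of $\cD$, and the two have the same codimension, for almost all $i$. Thus $a_c^\cD(w_i,m_i)\le a_c^{\cD_i}(w_i,m_i)<1$, a contradiction.

(3) is a restatement of (2).
\end{proof}

Up to extension of the ground field, any datum is the limit of its polynomial truncations. This remains true if we also replace $\Lambda$ by $\Lambda\cap\frac1{i!}\bZ^N$. Hence
\begin{equation}\label{closure}
\ct(\cD)\in\overline{\Tl n}\quad\text{for every datum $\cD$ of dimension at most $n$.}
\end{equation}

We next use the torus action to lower the dimension.

\begin{prop}\label{torus}
Let $\cD$ have dimension at most $n$, and let $c=\ct(\cD)>0$. If $\ell_c$ does not vanish identically on $U$, then $c\in\overline{\Tl{n-1}}$.
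\end{prop}
\begin{proof}
By Proposition \ref{limit}(3), we may truncate and assume that the $f_j$ are polynomials. Choose an integral $\xi\in U$ with $\ell_c(\xi)>0$. Let $c'>c$ be so close to $c$ that $\ell_{c'}(\xi)>0$. We shall find an element of $\Tl{n-1}$ in $[c,c']$.

Consider pairs $(w,C)$ of the following kind. The vector $w\in\Lambda$ has nonnegative entries, and $\xi$ is positive on $I=\{l\mid w_l=0\}$. The set $C\subset\cO^N$ is an irreducible closed cylinder, stable under $\zeta\mapsto\lambda^\xi\zeta$ and under the action in the proof of Lemma \ref{basic}. Put
$$a_c(w,C)=|w|+\codim C-c\ord_Cf_0-\textstyle\sum_{j\ge1}\ord_Cf_j,$$
where $\ord_C$ is the order along the generic arc $z=t^w\zeta$.

For small $s>0$, the vector $w+s\xi$ is positive. Hence $0\in C$, and $a_c(w,C)\ge1$ by \eqref{slide}. Let $W\subset\bC^I$ be the closure of the set of centres $z(0)$ of the arcs in $C$.

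\begin{claim}
There is such a pair with $a_{c'}(w,C)<1$, $\dim W\ge1$, and $f_j|_W=0$ for all $j$.
\end{claim}
\begin{proof}[Proof of the Claim]
Since $c'>\ct(\cD)$, a component of some $Z(w,m)$ gives a pair with $a_{c'}<1$. We apply two moves, neither of which raises $a_c$ or $a_{c'}$.

Suppose that $W=\{o\}$. For $l\in I$, divide $\zeta_l$ by $t$ and replace $w_l$ by $1$. Then replace $w$ by $w-s\xi$, with $s>0$ maximal such that the entries stay nonnegative. This lowers $a_c$ by $s\ell_c(\xi)$, so $s$ is finite.

Suppose that $W\ne\{o\}$ and $f_j|_W\ne0$ for some $j\ge1$. Replace $C$ by a component of $C\cap\{f_j(z(0))=0\}$, which is nonempty as $0\in C$. The codimension rises by $1$, and $\ord_Cf_j$ rises from $0$ to at least $1$.

The second move shrinks $W$, so it occurs at most $N$ times in a row. The partial sums of the numbers $s$ are bounded, because $a_c\ge1$. They also lie in the closed discrete set of those $\sigma$ with $w^0_l-\sigma\xi_l\in\bZ$ for some $l$ with $\xi_l\ne0$, where $w^0$ is the initial vector. So the process stops.

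At the end, $W\neq\{o\}$ is stable under $\lambda^\xi$, so $\dim W\ge1$. It lies in $(f_j=0)$ for $j\ge1$. It also lies in $(f_0=0)$, because $a_{c'}<1\le a_c$.
\end{proof}

Put $d=\dim W$. Move $w$ slightly inside $\Lambda$, keeping its zero entries, so that it is rational and still $a_{c'}(w,C)<1$. Let $\Lambda'=\bZ^N+\bZ w$ and $G=\Lambda'/\bZ^N$. The group $G$ fixes $W$ pointwise. Expanding the $f_j$ at $P\in W$ thus gives a datum $\cD_P$ with group $\Lambda'$.

The loci that compute $\mu_c(\cD_P)$ are the fibres over $P$ of the loci $Z(w',m)$, where $w'\in\Lambda'$ vanishes on $I$ and is positive elsewhere. There are countably many of these, and $a_c(w',m)\ge1$ by \eqref{slide}. For very general $P\in W$, passing to the fibre raises the codimension in $\cO^N$ by at least $d$. For $C$ it raises it by exactly $d$. By Lemma \ref{dict},
$$\mld_P(\bC^N/G,\Delta_{c'})<d+1\le\mld_P(\bC^N/G,\Delta_c).$$

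Cut by $d$ very general affine hyperplanes in the invariant coordinates $z_l$, $l\in I$, and take $P$ in their intersection with $W$. By Bertini's theorem on a log resolution, this lowers both minimal log discrepancies by $d$. We obtain a polynomial datum with discrete group and dimension at most $n-d$, whose threshold lies in $[c,c']$.
\end{proof}

\begin{prop}\label{acc}
The set $\Tl n$ satisfies the ACC, and $\Acc(\Tl n)\subset\overline{\Tl{n-1}}$.
\end{prop}
\begin{proof}
Suppose that $\ct(\cD_i)\to c>0$, where $\cD_i$ has dimension at most $n$ and $\ct(\cD_i)\neq c$. By Lemma \ref{basic}(3), we may assume that $N$ and $p$ are constant. Let $\cD$ be the limit. Proposition \ref{limit} gives $\ct(\cD)=c<\ct(\cD_i)$ for almost all $i$. This proves the ACC.

For the second assertion, Proposition \ref{torus} lets us assume that $\ell_c$ vanishes on $U$.

\begin{claim}\label{strict}
We have $a_c(w,m)>1$ for all $(w,m)$, and $\mu_{c'}(\cD)=-\infty$ for all $c'>c$.
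\end{claim}
\begin{proof}[Proof of the Claim]
Suppose that $a_c(w,m)=1$. Then $m_0>0$, since otherwise we could raise $m_0$ without changing $Z(w,m)$. Proposition \ref{limit}(1) now gives $\ct(\cD_i)\le c$ for almost all $i$, which is false.

For each $\epsilon>0$ there is thus a normalized $(w,m)$ with $1<a_c(w,m)<1+\epsilon m_0$. We have
$$a_c(w,m)\equiv\ell_c(w)-c\,(m_0-\langle w,\nu_0\rangle)\pmod\bZ,$$
and $\ell_c$ takes finitely many values on $\Lambda\cap(0,1]^N$. So for bounded $m_0$, the number $a_c(w,m)$ takes finitely many values modulo $\bZ$. Hence $m_0\to\infty$ as $\epsilon\to0$, and $a_{c'}(w,m)<1-(c'-c-\epsilon)m_0\to-\infty$.
\end{proof}

Let $R=\bC[[z]]$, and let $\Gamma_c=c(f_0=0)+\sum_{j\ge1}(f_j=0)$ on $\Spec R$. Log resolutions and discrepancies are available in this setting \cite{Tem}, \cite[Section 2]{dFM}. By Claim \ref{strict} and Lemma \ref{dict}, applied to discrete subgroups of $\Lambda$, the divisor $\Gamma_c$ is log canonical and $\Gamma_{c'}$ is not for $c'>c$.

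So a log resolution $Y\to\Spec R$ carries a divisor $E$ with log discrepancy $0$ for $\Gamma_c$ and with $\ord_Ef_0>0$. Let $\mathfrak p$ be its centre and $d=\dim R/\mathfrak p$. Order the equations so that $f_j\in\mathfrak p$ exactly for $j\le q$.

\begin{claim}\label{bc}
Let $R_{\mathfrak p}\to R'$ be a local homomorphism to a power series ring over an algebraically closed field. Suppose that it sends a regular system of parameters to part of one, and put $\delta=\dim R'-\dim R_{\mathfrak p}$. Then the pullback of $\Gamma_c$ has minimal log discrepancy $\delta$ at the closed point, and the pullback of $\Gamma_{c'}$ is not log canonical for $c'>c$.
\end{claim}
\begin{proof}[Proof of the Claim]
Let $x_1,\dots,x_\delta$ complete the system of parameters. The map from $R_{\mathfrak p}$ to $R'$, or to its quotient by some of the $x_l$, is flat with regular closed fibre. Since $R_{\mathfrak p}$ is excellent and contains $\bQ$, this map is regular \cite{And}.

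So the base change of $Y$ is a log resolution with the same discrepancies. The pair stays log canonical after adding $\sum(x_l=0)$, which gives the lower bound $\delta$. Blowing up a component of the intersection of the pullback of $E$ with all $(x_l=0)$ gives equality. The last assertion holds because $\ord_Ef_0>0$.
\end{proof}

Let $\Bbbk$ be an algebraic closure of the residue field of $\mathfrak p$. Taylor expansion at $\mathfrak p$ defines
$$\tau\colon R_{\mathfrak p}\to\Bbbk[[y_1,\dots,y_N]],\qquad g\mapsto\sum_\nu\partial^\nu g(\mathfrak p)\,y^\nu/\nu!.$$
By the Jacobian criterion \cite[Theorem 30.10]{Mat}, Claim \ref{bc} applies to $\tau$ with $\delta=d$. Put $\mathbf 1=(1,\dots,1)$. By Lemma \ref{dict}, the datum $(\bZ^N;\tau f_0,\dots,\tau f_q)$ has $a_c(\mathbf 1,m)=d$ for some integral $m$.

The conditions $\ord_tf_j(z+t\zeta)\ge m_j$ for $j\le q$ define a family of cones over $\Spec R/\mathfrak p$. Its closed fibre has at least the dimension of its generic fibre. On the closed fibre, $f_{q+1},\dots,f_p$ automatically have order at least $1$. Hence Claim \ref{strict} gives
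$$1<a_c^\cD(\mathbf 1,(m,1,\dots,1))\le d-(p-q).$$

Finally, compose $\tau$ with the restriction to a general linear subspace of dimension $N-d+1$. Claim \ref{bc} applies with $\delta=1$. So the images of $f_0,\dots,f_q$ form a datum with threshold $c$. Its dimension is $N-d+1-q\le N-p-1$, and we conclude by \eqref{closure}.
\end{proof}

The converse uses the familiar device of adding a power of a new variable.

\begin{prop}\label{converse}
Let $0<c\in\Tl{n-1}$, and let $k$ be a positive integer with $c+\frac1k\le1$. Then $c+\frac1k\in\Tl n$.
\end{prop}
\begin{proof}
Write $c=\ct(\cD)$, with $\cD$ polynomial and $\Lambda$ discrete. Let $\cD'$ have an extra variable $y$, the group
$$\{(w,s)\mid w\in\Lambda,\ ks-\langle w,\nu_0\rangle\in\bZ\},$$
and the functions $f_0+y^k,f_1,\dots,f_p$. For normalized $(w,m)$ and any $c'>0$, we have $a^{\cD'}_{c'+1/k}((w,m_0/k),m)=a^\cD_{c'}(w,m)$. So $\ct(\cD')\le c+\frac1k$.

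Conversely, take a component of minimal codimension of a locus for $\cD'$, and let $s$ be the generic order of $y$ on it. If $m_0\le ks$, the condition on $f_0+y^k$ says that $\ord f_0\ge m_0$. Then $a^{\cD'}_{c+1/k}\ge\mu_c(\cD)+s-m_0/k\ge1$.

If $m_0>ks$, then $\ord f_0=ks$, and the first $\lceil m_0-ks\rceil$ coefficients of $y$ are determined by $z$ up to finitely many choices. Then
$$a^{\cD'}_{c+1/k}\ge\mu_c(\cD)+(1-c-\tfrac1k)(m_0-ks)\ge1.$$
Thus $\ct(\cD')=c+\frac1k$.
\end{proof}

\begin{prop}\label{base}
We have $\Tl1=\{0\}$ and $\Tl2=\{0\}\cup\{1/k\}_{k\ge1}$.
\end{prop}
\begin{proof}
By Lemma \ref{basic}(3), a positive threshold in dimension at most $2$ comes from a datum with $N=2$, $p=0$ and $\Lambda$ discrete. Every positive $w\in\Lambda$ has $|w|>1$. Comparing $w$ with $\mathbf 1-w$ shows that $\Lambda$ misses $(0,1)^2$. A group is not a union of two proper subgroups, so we may assume $\Lambda=\frac1r\bZ\times\bZ$.

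Choose a vertex $z_1^iz_2^j$ of the Newton polygon of $f_0$ with $k=i+rj$ minimal. The weight $(\frac1r,1)$ gives $\ct(\cD)\le\frac1k$. For the opposite inequality, Lemma \ref{basic}(2) lets us replace $f_0$ by $z_1^iz_2^j$. It then suffices to note that $iw_1+jw_2\le k(w_1+w_2-1)$ for all positive $w\in\Lambda$. Every $k\ge1$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The elements of $\Tl n$ are rational, since they are computed on a log resolution. They lie in $[0,1]$ by Lemma \ref{basic}. Since $\Tl{n-1}\subset\Tl n$, Proposition \ref{acc} and induction show that $\Tl n$ is closed and that $\Acc(\Tl n)\subset\Tl{n-1}$. By the ACC, $1$ is not an accumulation point. Propositions \ref{converse} and \ref{base} give the rest.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lower}}

We combine Theorem \ref{local} with Propositions \ref{incl}, \ref{HT} and \ref{example}. We first need the part of precise inversion of adjunction that concerns the value $1$. The argument is that of \cite[Corollary 1.4.5]{BCHM}; see \cite{NS3} for arbitrary values.

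\begin{lem}\label{adj}
Let $\cD$ be a polynomial datum with finite group $G=\Lambda/\bZ^N$. Suppose that, near $o$, the scheme $\tilde X=(f_1=\dots=f_p=0)$ is klt of dimension $N-p\ge2$, that $G$ acts on it freely in codimension one, and that $f_0|_{\tilde X}\neq0$. Let $S$ be the divisor on $X=\tilde X/G$ defined by $f_0$. Then $\mld_o(X,cS)\ge1$ if and only if $\mu_c(\cD)\ge1$.
\end{lem}
\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM}, each $V_j=(f_1=\dots=f_j=0)$ is klt near $o$. Let $(X_j,B_j)$ be the crepant quotient by $G$ of
$$\Big(V_j,\ c(f_0=0)+\sum_{l>j}(f_l=0)\Big).$$
Then $X_j$ has coefficient $1$ in $B_{j-1}$, and $B_j$ is the different. Adjunction gives $\mld_o(X_{j-1},B_{j-1})\le\mld_o(X_j,B_j)$.

Suppose that $\mld_o(X_j,B_j)\ge1$. Then $(X_{j-1},B_{j-1})$ is log canonical near $o$ by \cite{Kinv}. Assume that a divisor $E$ over $o$ has log discrepancy less than $1$. By \cite[Corollary 1.4.3]{BCHM}, followed by taking a relative ample model, there is $Y\to X_{j-1}$ extracting only $E$, with $-E$ relatively ample.

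The fibre over $o$ is $E$, so $E$ meets the strict transform of $X_j$ in a divisor. The different has positive coefficient along that divisor, which contradicts $\mld_o(X_j,B_j)\ge1$. Hence $\mld_o(X_{j-1},B_{j-1})\ge1$. Now apply Lemma \ref{dict}.
\end{proof}

\begin{prop}\label{incl}
We have $\Th n\subset\Tl n$.
\end{prop}
\begin{proof}
Let $c=\ct(X,S)$. Some exceptional divisor $E$ has $\ord_ES>0$ and log discrepancy $1$ for $(X,cS)$. General hyperplane sections preserve terminal hyperquotient singularities. So we may assume that the centre of $E$ is a point, that $2\le\dim X\le n$, and that $X=\tilde X/G$ is affine.

Choose a divisor over $\tilde X$ lying above $E$. Its inertia group $G'$ is cyclic and fixes its centre $o$. The map $\tilde X/G'\to X$ is \'etale in codimension one and unramified at the induced divisor above $E$. Replacing $G$ by $G'$ thus keeps $(X,cS)$ canonical and keeps the log discrepancy of $E$. So $c$ is the largest number with $\mld_o(X,cS)\ge1$.

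The variety $\tilde X$ is terminal, hence smooth in codimension two. By purity for complete intersections \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, the local index one covers of the pullback of $S$ are \'etale. So that pullback is Cartier.

Embed $\tilde X$ equivariantly in a representation of $G$, with $o$ as the origin. Near $o$, choose semi-invariant minimal generators $f_1,\dots,f_p$ of its ideal, and a semi-invariant equation $f_0$ of the pullback of $S$. Lemma \ref{adj} gives $c\in\Tl n$.
\end{proof}

For $n=3$, the next inclusion is part of \cite[Theorem 1.1]{CCW}.

\begin{prop}\label{HT}
Every positive element of $\HT_{n-1}$ is a canonical threshold on a smooth $n$-fold.
\end{prop}
\begin{proof}
Let $c=\lct(X_0,(g=0))$, with $X_0\subset\bC^{n-1}$ open, and let $E$ compute it. Put $X=X_0\times\bC_y$ and $S=(g+y^k=0)$, where $k\ge\ord_Eg$.

By inversion of adjunction, $(X,(y=0)+cS)$ is log canonical near $(y=0)$. So divisors with centre in $(y=0)$ have log discrepancy at least $1$ for $(X,cS)$. Elsewhere $S$ is smooth, so $(X,cS)$ is canonical. The blow-up of $E\times\{0\}$ has log discrepancy $1$ and positive order on $S$. Hence $\ct(X,S)=c$.
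\end{proof}

The following singularities are built on the $cA_1$ point $xy+z^2+v^3=0$, on which Prokhorov \cite{Prok} found the threshold $\frac45$.

\begin{prop}\label{example}
Let $n\ge4$, and let $r_1,\dots,r_{n-3}\ge12$ be pairwise coprime integers with $s=\sum1/r_l\le\frac12$. Then $c=\frac{4+s}{5+s}$ belongs to $\Th n$.
\end{prop}
\begin{proof}
Put $r=\prod r_l$. In the coordinates $x,y,z,v,u_1,\dots,u_{n-3}$, take
$$f_0=x+y^{r-1},\qquad f_1=xy+z^2+v^3+\textstyle\sum_lu_l^{6r_l}.$$
Let $G$ be the group of tuples $(\epsilon_l)$ with $\epsilon_l^{r_l}=1$. Such a tuple multiplies $u_l$ by $\epsilon_l$, $x$ by $\epsilon=\prod\epsilon_l$, and $y$ by $\epsilon^{-1}$, and it fixes $z$ and $v$. The hypersurface $\tilde X=(f_1=0)$ is canonical, and the action on it is free in codimension two. Define $(X,S)$ as in Lemma \ref{adj}.

Both $\tilde X$ and $\tilde X\cap(f_0=0)$ are smooth outside $o$, so $(X,S)$ is plt there. The divisor $K_X+S$ is Cartier, since $f_0$ and the residue form have the same character. So $(X,S)$ is canonical outside $o$. As $S$ contains the singular locus of $X$, it remains to show that $\ct(\cD)=c$; this also implies that $X$ is terminal.

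The weight $w=(5+s,1-s,3,2,\frac1{r_1},\dots,\frac1{r_{n-3}})$ and $m=(5+s,6)$ give $a_c(w,m)=1$. So $\ct(\cD)\le c$.

For the lower bound, apply Lemma \ref{basic}(2) with $\xi=(-1,1,0,0,1,\dots,1)$. This replaces $f_0$ by $x$ and $f_1$ by $xy+z^2+v^3$. Let $(w,m)$ be normalized. On a component of $Z(w,m)$ of minimal codimension, consider the generic orders
$$\sigma=\textstyle\sum_l\ord u_l\ge s,\qquad d=\ord(xy)\in\bZ_{>0}.$$
Since $\ord y+\sigma$ is a positive integer, $m_0\le\ord x\le d-1+\sigma$.

On this component, $\ord(z^2+v^3)\ge\min\{m_1,d\}$. The cusp has log canonical threshold $\frac56$, so this condition has codimension at least $\frac56\min\{m_1,d\}$ in the space of all arcs $(z,v)$. If $m_1>d$, then moreover $m_1-d$ coefficients of $x$ are determined by the other coordinates. In both cases, the integer
$$k=|w|+\codim Z(w,m)-\sigma-m_1$$
satisfies $6k\ge5d$, and hence $5k\ge4d+1$. We have $a_c(w,m)\ge s+k-c(d-1+s)$, and so
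$$(5+s)(a_c(w,m)-1)\ge(1-s)(5k-4d-1)+s(6k-5d)\ge0.$$
Thus $\ct(\cD)=c$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{lower}]
Recall that $\lct(g+y^k)=\min\{1,\lct(g)+\frac1k\}$ for a new variable $y$ \cite[Proposition 8.21]{Kol97}. Together with Theorem \ref{local} and Propositions \ref{incl} and \ref{HT}, this gives
$$\HT_{n-1-j}\setminus\{1\}\subset\Acc^j(\Th n)\subset\Tl{n-j}\setminus\{1\}\qquad(1\le j\le n-2).$$
The middle set is closed, so it contains $0$. The ACC and the rationality are inherited from $\Tl n$. Taking $j=n-2$ proves Theorem \ref{main}.

In Proposition \ref{example}, let the $r_l$ tend to infinity through primes, one after another. This shows that $\frac45\in\Acc^{n-3}(\Th n)$. Since $\Tc3=\{0,\frac45\}\cup\HT_2$ by \cite[Theorems 1.1 and 1.2]{CCW}, taking $j=n-3$ proves Theorem \ref{lower}.
\end{proof}

\section{Proof of Proposition \ref{bdd}}\label{secbdd}

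This section uses only (CV) and the schemes $Y_\beta$ from above. We first shrink contact orders for polynomials of bounded degree, and then reduce to that case by freezing some of the variables.

\begin{lem}\label{shrink}
Fix integers $e,D,s$ and a vector $\bc\in\bR^s_{\ge0}$. Let $Q_i$ be a sequence of $s$-tuples of polynomials of degree at most $D$ in $\cO[y_1,\dots,y_e]$. Let $m_i\in\bZ_{\ge0}^s$ and $\kappa_i\in\bZ$ satisfy
$$|m_i|\to\infty,\qquad\codim Z(Q_i,m_i)\le\kappa_i,\qquad\kappa_i-\bc\cdot m_i=o(|m_i|).$$
Then for each $\epsilon\in(0,1)$ there are $\theta\in(0,\epsilon)$ and, along a subsequence, vectors $m_i'=\theta m_i+o(|m_i|)$ in $\bZ^s_{\ge0}$ with
$$\codim Z(Q_i,m'_i)-\bc\cdot m_i'\le\kappa_i-\bc\cdot m_i.$$
\end{lem}
\begin{proof}
The coefficients of $Q_i$ form an arc $\alpha_i$ in a fixed affine space. We use induction on the dimension of an irreducible closed subvariety $B$ containing all the $\alpha_i$. Let $Q^{(1)},\dots,Q^{(s)}$ be the universal polynomials on $\bA^e\times B$.

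By weak toroidalization \cite[Theorem 1.1]{ADK}, there are proper birational morphisms $Y\to\bA^e\times B$ and $B'\to B$ from smooth varieties, simple normal crossing divisors $\Sigma=\sum E_l\subset Y$ and $\Sigma'\subset B'$, and a compatible toroidal morphism $\varphi\colon(Y,\Sigma)\to(B',\Sigma')$. We may require that $Y\setminus\Sigma$ map isomorphically onto an open subset of $\bA^e\times B_{\rm reg}$, and that each $Q^{(j)}$ which is not identically zero be a unit there.

The form $dy_1\wedge\dots\wedge dy_e$ is a section of the determinant of the relative logarithmic cotangent bundle of $\varphi$. Its divisor is supported on $\Sigma$. Write it as $\sum J_lE_l$, and put $J(\beta)=\sum J_l\beta_l$.

Let $B^\circ\subset B$ be the image of $Y\setminus\Sigma$. By induction, we may assume that each $\alpha_i$ has its generic point in $B^\circ$. Such an arc $\alpha$ lifts to $B'$. Let $Z_\beta(\alpha)$ be the set of $y\in\cO^e$ for which $(y,\alpha)$ lifts to an arc on $Y$ with contact vector $\beta$. Call $E_l$ \emph{horizontal} if it dominates $B$, and \emph{vertical} otherwise.

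\begin{claim}\label{tor}
The set $Z_\beta(\alpha)$ is a finite union of irreducible cylinders of codimension $J(\beta)$. If it is nonempty, it remains so when the positive horizontal entries of $\beta$ are replaced by other positive integers.
\end{claim}
\begin{proof}[Proof of the Claim]
The vertical entries of $\beta$ determine a contact vector $\beta'$ on $B'$. As $\varphi$ is log smooth, the induced map $Y_\beta\to B'_{\beta'}$ is smooth. Apply (CV) to its base change along the lift of $\alpha$; the Jacobian has order $J(\beta)$.

The closed fibre of $Y_\beta$ is a torus bundle over a stratum of $\Sigma$. Neither it nor its map to the closed fibre of $B'_{\beta'}$ depends on the values of the positive horizontal entries. So the second assertion follows from Hensel's lemma.
\end{proof}

The generic point of a component of $Z(Q_i,m_i)$ of minimal codimension lies in some $Z_{\beta_i}(\alpha_i)$. Then
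$$J(\beta_i)\le\kappa_i,\qquad \emptyset\neq Z_{\beta_i}(\alpha_i)\subset Z(Q_i,m_i).$$
After passing to a subsequence, the support of $\beta_i$ is constant and one of two cases holds.

\smallskip\noindent{\bf Case 1.} \emph{For some vertical $E_l$ and some $\delta>0$, we have $\beta_{il}\ge\delta|m_i|$ for all $i$.}

Choose an arc on $Y$ over $\alpha_i$ with contact vector $\beta_i$. Take local coordinates adapted to $\Sigma$ at its centre, and multiply the coordinate defining $E_l$ by $\lambda\in\bC$. This gives a family of arcs $(y^\lambda,\alpha_i^\lambda)$ in $\bA^e\times B$, polynomial in $\lambda$ at each order. Let $Q_i^\lambda$ be the tuple with coefficients $\alpha_i^\lambda$.

For $\lambda\ne0$ the contact vector is still $\beta_i$. By Claim \ref{tor}, $Z(Q_i^\lambda,m_i)$ then has codimension at most $J(\beta_i)$ at $y^\lambda$. Upper semicontinuity of the fibre dimension along the section $y^\lambda$ gives $\codim Z(Q_i^0,m_i)\le\kappa_i$.

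The arcs $\alpha_i^0$ lie in the closure of the image of $E_l$, a proper subvariety of $B$. By induction, the lemma holds for $Q_i^0$ with some $\theta<\min\{\epsilon,\delta\}$. Since $Q_i^0\equiv Q_i\pmod{t^{\beta_{il}}}$, we have $Z(Q_i^0,m_i')=Z(Q_i,m_i')$ for large $i$.

\smallskip\noindent{\bf Case 2.} \emph{All vertical entries of $\beta_i$ are $o(|m_i|)$.}

Drop the index $i$, and write
$$\kappa=J(\beta)+\sigma_0,\qquad m_j=\textstyle\sum_l\beta_l\ord_{E_l}Q^{(j)}-\sigma_j,$$
with integers $\sigma_0,\sigma_j\ge0$. If $Q^{(j)}$ is identically zero, write $m_j=\sigma_j$ instead. Regard $\sigma_0$, the $\sigma_j$ and the positive horizontal $\beta_l$ as variables. By Claim \ref{tor}, any integer values of them, nonnegative for the $\sigma$'s and positive for the $\beta_l$, give $\kappa'$ and $m'$ with $\codim Z(Q,m')\le\kappa'$.

Fix $\theta\in(0,\epsilon)$, and replace the value $x$ of each variable by $\lceil\theta x\rceil\le x$. Then $m'=\theta m+o(|m|)$ and $\kappa'-\bc\cdot m'=o(|m|)$. The expression $\kappa'-\bc\cdot m'$ is an affine function of the variables, and its linear part does not depend on $i$.

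If all coefficients of the linear part are nonnegative, the expression has not increased. Otherwise, add $o(|m|)$ to a variable with negative coefficient, so that it drops to at most $\kappa-\bc\cdot m$. Finally, replace any negative entry of $m'$ by $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdd}]
Suppose that there is no such $K$. Then there is a sequence of triples $(F,b,m)$, whose index we suppress, in which $|m|$ is minimal subject to the inequality and $|m|\to\infty$. Put $\kappa=\codim Z(F,m)$. Minimality gives $b\le0$ and
$$b-\max_jc_j\le\kappa-\bc\cdot m<b.$$
So $\kappa-\bc\cdot m$ is bounded, and $\kappa$ is comparable to $|m|$.

Work modulo $t^L$ with $L>|m|$. Let $C$ be a component of $Z(F,m)$ of codimension $\kappa$, with function field $\mathcal K$ and generic point $\gamma$. Its tangent space at $\gamma$ is
$$T=\{\partial\gamma\mid\partial\in\operatorname{Der}_\bC\mathcal K\}\subset(\mathcal K[t]/t^L)^N.$$

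\begin{claim}\label{module}
We have $tT\subset T$.
\end{claim}
\begin{proof}[Proof of the Claim]
The map $\exp(\lambda t\partial)\colon\mathcal K[t]/t^L\to\mathcal K[\lambda,t]/t^L$ is a homomorphism of $\cO$-algebras. So $\exp(\lambda t\partial)\gamma$ is an irreducible family in $Z(F,m)$. It passes through the generic point of the component $C$, hence lies in $C$. Differentiating at $\lambda=0$ gives $t\partial\gamma\in T$.
\end{proof}

For $I\subset\{1,\dots,N\}$, let $\kappa_I$ be the codimension of the projection of $C$ to the coordinates in $I$, and let $\mathcal K_I$ be the function field of that projection. In characteristic zero, $\kappa_I$ is also the codimension of the projection $T_I$ of $T$. Pass to a subsequence on which every $\kappa_I/\kappa$ converges. Choose $I$ maximal such that the limit is zero. Then $e=N-|I|>0$, and
$$\rho=\min_{l\notin I}\,(\kappa_{I\cup\{l\}}-\kappa_I)$$
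is comparable to $\kappa$.

Let $l\notin I$. By Claim \ref{module}, the kernel of $T_{I\cup\{l\}}\to T_I$ is an ideal of $\mathcal K[t]/t^L$. Its codimension is at least $\rho$, so it lies in $(t^\rho)$. Every derivation of $\mathcal K$ over $\mathcal K_I$ therefore kills the coefficients of $\gamma_l$ of order less than $\rho$. Hence the truncation $\gamma_l^{<\rho}$ is defined over $\Bbbk=\overline{\mathcal K_I}$.

Substitute $\zeta_l=\gamma_l$ for $l\in I$, and $\zeta_l=\gamma_l^{<\rho}+y_l$ for $l\notin I$. This turns $F$ into a tuple $F'$ of polynomials in $e$ variables over $\Bbbk[[t]]$. Counting transcendence degrees gives
\begin{align}
\codim\big(Z(F',m)\cap\{\ord y_l\ge\rho\text{ for all }l\}\big)&\le\kappa-\kappa_I,\label{down}\\
\codim Z(F,m')&\le\kappa_I+\codim Z(F',m')\quad\text{if }|m'|\le L.\label{up}
\end{align}

Choose $D$, independent of the index, with $D\rho\ge2|m|$. Let $Q$ consist of the truncations of the $F'_j$ in degree $D$, followed by the $e$ variables $y_l$. The locus in \eqref{down} is $Z(Q,(m,\rho,\dots,\rho))$. Apply Lemma \ref{shrink} to it, with the coefficients $(\bc,0,\dots,0)$ and the bound $\kappa-\kappa_I$.

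We obtain $\theta\in(0,1)$ and orders $m'=\theta m+o(\kappa)$ and $\rho'_l=\theta\rho+o(\kappa)$. Far along the sequence, $D\rho_l'\ge|m'|$ for all $l$, so the truncation does not affect the new locus. Therefore
$$\codim Z(F',m')-\bc\cdot m'\le\kappa-\kappa_I-\bc\cdot m.$$
By \eqref{up}, $\codim Z(F,m')-\bc\cdot m'<b$. Since $|m'|<|m|$, this contradicts the minimality of $|m|$.
\end{proof}

\end{document}
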